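\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\Um}{\boldsymbol{\mu}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SLtwoC}{\mathrm{SL}(2,\C)}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tys}{tys}
\DeclareMathOperator{\Tys}{Tys}
\DeclareMathOperator{\sys}{sys}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{Sink Constants and Trace Systoles for All Parameters}
\author{Claude}
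\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalized Markoff maps depend on a parameter $\Um=(\lambda_1,\lambda_2,\lambda_3,s)\in\C^4$, and record the traces of simple closed curves for $\SLtwoC$-representations of the one-holed torus and the four-holed sphere. Palesi computed their sink constant $M(\Um)$ when $\lambda_1=\lambda_2=\lambda_3=0$. We determine it for every $\Um$: it is the largest $r$ such that the associated cubic surface meets the torus $|x_1|=|x_2|=|x_3|=r$. The same number is the maximal trace systole on the corresponding relative character variety, and we describe the characters that attain it. We bound $M(\Um)$ by a root of an explicit cubic, find all the cases of equality, and prove that in general $M(\Um)$ cannot be expressed by radicals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact surface of negative Euler characteristic and let $\rho:\pi_1(\Sigma)\to\SLtwoC$ be a representation. The \emph{trace systole} of $\rho$, introduced by Palesi \cite{Pal}, is
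$$\tys(\rho)=\inf_\gamma|\tr\rho(\gamma)|,$$
where $\gamma$ runs over the essential (non-trivial and non-peripheral) simple closed curves. Fixing a list $\B$ of boundary traces defines a relative character variety $\X_\B(\Sigma)$, and $\Tys_\B(\Sigma)$ denotes the supremum of $\tys$ on it. Computing this number is the complex analogue of finding the largest systole of a hyperbolic surface with given boundary lengths.

For the one-holed torus $\Sigma_{1,1}$ and the four-holed sphere $\Sigma_{0,4}$, each relative character variety is the zero set in $\C^3$ of a polynomial
\begin{equation}\label{eq:F}
F(x_1,x_2,x_3)=x_1^2+x_2^2+x_3^2-x_1x_2x_3+\lambda_1x_1+\lambda_2x_2+\lambda_3x_3-s,
\end{equation}
with $\Um=(\lambda_1,\lambda_2,\lambda_3,s)\in\C^4$. The essential simple closed curves are indexed by the set $\Omega$ of complementary regions of a planar trivalent tree. Their traces give a function $\phi:\Omega\to\C$, called a $\Um$-\emph{Markoff map}, whose three values at any vertex form a zero of $F$. Crossing an edge changes one of the three values, and a vertex is a \emph{sink} if no such change lowers the modulus. The \emph{sink constant} $M(\Um)$ is the least number such that every sink of every $\Um$-Markoff map carries a value of modulus at most $M(\Um)$.

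Bowditch \cite{Bow} showed that $M(0,0,0,0)=3$. Tan, Wong and Zhang \cite{TWZ} raised the problem of computing $M(0,0,0,s)$, and Maloni, Palesi and Tan \cite{MPT} proved that $M(\Um)$ is always finite. The main theorem of \cite{Pal} states that $M(0,0,0,s)$ is the largest modulus of a root of $X^3-3X^2+s$. The same paper treats \emph{real positive} Markoff maps when $\lambda_i\ge0$ and $s\le4$, where the answer is the largest real root of $X^3-3X^2-(\lambda_1+\lambda_2+\lambda_3)X+s$. It shows by an example that this cubic fails for general $\Um$, and leaves that case open.

Our main result covers all parameters. The single cubic has to be replaced by a compact family of cubics. Put
$$\TT=\{\omega\in\C^3 : |\omega_1|=|\omega_2|=|\omega_3|=1,\ \omega_1\omega_2\omega_3=1\},$$
$$P_\omega(X)=X^3-(\omega_1^2+\omega_2^2+\omega_3^2)X^2-(\lambda_1\omega_1+\lambda_2\omega_2+\lambda_3\omega_3)X+s,$$
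and
$$R(\Um)=\max\big\{|t| : P_\omega(t)=0\text{ for some }\omega\in\TT\big\}.$$
Equivalently, $R(\Um)$ is the largest $r$ for which $F$ has a zero with $|x_1|=|x_2|=|x_3|=r$. We write $\mathbf\Phi_{\Um}$ for the set of $\Um$-Markoff maps.

\begin{introthm}\label{thm:main}
For every $\Um\in\C^4$,
$$M(\Um)=R(\Um)=\max_{\phi\in\mathbf\Phi_{\Um}}\ \inf_{X\in\Omega}|\phi(X)|.$$
If $\Um\ne(0,0,0,4)$, a map $\phi$ attains this maximum if and only if its three values at some vertex all have modulus $R(\Um)$.
\end{introthm}

For $\lambda_1=\lambda_2=\lambda_3=0$, Palesi's theorem follows in a few lines (Section \ref{ss:zero}). The next result removes the restriction to real positive maps from \cite[Theorem 3]{Pal}, and gives an explicit bound for all parameters.

\begin{introthm}\label{thm:cubic}
Let $\Um\in\C^4$, and let $T(\Um)$ be the unique solution in $[2,\infty)$ of
$$(X-2)^2(X+1)=\big(|\lambda_1|+|\lambda_2|+|\lambda_3|\big)X+|4-s|.$$
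Then $M(\Um)\le T(\Um)$. Equality holds if and only if $\Um\in\R^4$, $\lambda_1\lambda_2\lambda_3\ge0$ and $s\le4$.
\end{introthm}

One might hope to eliminate the maximum over $\TT$ in all cases, and to read $M(\Um)$ from finitely many cubics with coefficients given by radicals in $\Um$ and $\overline{\Um}$. This is impossible.

\begin{introthm}\label{thm:radicals}
There are infinitely many $\Um\in\Z[\ii]^4$ for which $M(\Um)$ is an algebraic number that cannot be expressed by radicals over $\Q$.
\end{introthm}

We turn to the four-holed sphere. Boundary traces $\B=(a,b,c,d)$ correspond to the parameter
$$\Um(\B)=(ab+cd,\ ad+bc,\ ac+bd,\ 4-a^2-b^2-c^2-d^2-abcd).$$

\begin{introthm}\label{thm:tys}
For every $\B=(a,b,c,d)\in\C^4$ we have $\Tys_\B(\Sigma_{0,4})=R(\Um(\B))$, and the supremum is attained. If $\B$ is real and $abcd\ge0$, this number is $T(\Um(\B))$. In all cases,
$$\Tys_{(a,b,c,d)}(\Sigma_{0,4})\le\Tys_{(|a|,|b|,|c|,|d|)}(\Sigma_{0,4}).$$
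\end{introthm}

Finally, let $\sys(\rho)$ be the infimum of the translation lengths in $\mathbb H^3$ of the essential simple closed curves. One has $\tys(\rho)\le2\cosh(\sys(\rho)/2)$, so a bound on traces does not by itself give the corresponding bound on lengths. Our method gives that bound too. For the one-holed torus with boundary trace $\B=k$, put $\Um(\B)=(0,0,0,k+2)$.

\begin{introthm}\label{thm:sys}
Let $\Sigma$ be $\Sigma_{1,1}$ or $\Sigma_{0,4}$, with arbitrary complex boundary traces $\B$. Every $[\rho]\in\X_\B(\Sigma)$ satisfies
$$2\cosh\Big(\frac{\sys(\rho)}2\Big)\le T(\Um(\B)).$$
The bound is attained whenever $\Um(\B)$ is a case of equality in Theorem \ref{thm:cubic}.
\end{introthm}

For hyperbolic structures these inequalities are in \cite[Theorem 4]{Pal}, and the torus with geodesic boundary or a cusp goes back to Schmutz \cite{Sch} and Gendulphe \cite{Gen}. Combined with the domination theorem of Gupta and Su \cite{GS}, they give a bound for all representations in terms of the translation lengths of the boundary. That bound agrees with ours when $\B$ comes from a Fuchsian representation; in particular it gives the value in Theorem \ref{thm:tys} for $a,b,c,d\ge2$. It does not detect the rotation angles of the boundary elements. We do not determine the maximum of $\sys$ outside the range stated in Theorem \ref{thm:sys}.

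The upper bound in Theorem \ref{thm:main} comes from a winding number argument, which shows that $F$ has no zero in a large region determined by $R=R(\Um)$. For the lower bound we deduce from this region that $|\lambda_i|\le R(R-2)$. This inequality forces the values of a Markoff map to grow away from a vertex where all three have modulus $R$.

\medskip

\textbf{Plan of the paper.} Section \ref{s:markoff} fixes the notation for Markoff maps. Theorem \ref{thm:main} is proved in Section \ref{s:sink}, and Theorems \ref{thm:cubic} and \ref{thm:radicals} in Section \ref{s:explicit}. Section \ref{s:sys} returns to surface groups and contains the proofs of Theorems \ref{thm:tys} and \ref{thm:sys}.

\section{Generalized Markoff maps}\label{s:markoff}

We use the conventions of \cite{Pal}; see also \cite{Bow,TWZ,MPT}. A parameter $\Um\in\C^4$ is fixed. When the indices $i,j,k$ occur together, it is understood that $\{i,j,k\}=\{1,2,3\}$.

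\subsection{Markoff triples}

A \emph{Markoff triple} is a zero $x=(x_1,x_2,x_3)$ of \eqref{eq:F}. The polynomial $F$ is monic and quadratic in each variable, and its second root in the variable $x_i$ is
\begin{equation}\label{eq:edge}
x_i'=x_jx_k-\lambda_i-x_i .
\end{equation}

\begin{Definition}
A triple is \emph{balanced of radius $r$} if $|x_1|=|x_2|=|x_3|=r$.
\end{Definition}

The balanced triples are those of the form $t\omega$ with $t\in\C$ and $\omega\in\TT$, as one sees by taking for $t$ a cube root of $x_1x_2x_3$. Since $F(t\omega)=-P_\omega(t)$, the number $R=R(\Um)$ is the largest radius of a balanced Markoff triple. By compactness of $\TT$, this maximum exists and is continuous in $\Um$. It is positive because the roots of $P_{(1,1,1)}$ have sum $3$. It is unchanged when the $\lambda_i$ are permuted, so the statements below remain true after any permutation of the indices.

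\subsection{Markoff maps and sinks}

Let $\mathcal T$ be the tree dual to the Farey triangulation and $\Omega$ its set of complementary regions. Color the regions by $1,2,3$ so that all three colors appear at each vertex. A function $\phi:\Omega\to\C$ then assigns a triple $(x_1,x_2,x_3)$ to each vertex. It is a \emph{Markoff map} if all these triples are Markoff triples and if, whenever crossing an edge changes the region of color $i$, it replaces $x_i$ by $x_i'$. As $\mathcal T$ is a tree, a Markoff triple placed at a vertex extends to a unique Markoff map.

A vertex is a \emph{sink} if $|x_i|\le|x_i'|$ for $i=1,2,3$. Thus
$$M(\Um)=\sup\big\{\min_i|x_i| \ :\ F(x)=0,\ |x_i|\le|x_i'|\text{ for }i=1,2,3\big\}.$$

\section{Sink constant}\label{s:sink}

In this section we prove Theorem \ref{thm:main}.

\subsection{A region without Markoff triples}

The first lemma is a form of a classical criterion for the absence of zeros in a polydisc (see \cite[Chapter 4]{Rud}). We include the proof.

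\begin{Lemma}\label{lem:polydisc}
Let $G$ be a polynomial on $\C^3$ and let $\delta>0$. If $G(u)\neq0$ whenever $|u_1|=|u_2|=|u_3|<\delta$, then $G(u)\ne0$ whenever $\max_i|u_i|<\delta$.
\end{Lemma}

\begin{proof}
Fix $0<r<\delta$. Let $D$ be the closed disc $|z|\le r$ and $C$ its boundary. Every loop in $C^3$ can be contracted inside the cone $\{|u_1|=|u_2|=|u_3|\le r\}$, where $G\ne0$. Its image under $G$ therefore has winding number $0$ about the origin. By the argument principle in $u_1$, the polynomial $G$ has no zero on $D\times C\times C$.

The winding number of $u_2\mapsto G(u)$ along $C$ is now defined for all $(u_1,u_3)\in D\times C$. It is constant on this connected set, and is $0$ when $u_1\in C$. So $G$ has no zero on $D\times D\times C$. The same argument in $u_3$ shows that $G$ has no zero on $D^3$.
\end{proof}

The monomial $x_1x_2x_3$ is a vertex of the Newton polytope of $F$. By Gelfand, Kapranov and Zelevinsky \cite[Chapter 6]{GKZ}, some translate of the normal cone at a vertex misses the amoeba. The next proposition finds such a translate in terms of $R$.

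\begin{Proposition}\label{prop:free}
We have $R\ge2$, and no Markoff triple satisfies the three inequalities
\begin{equation}\label{eq:cone}
|x_jx_k|>R\,|x_i|,\qquad i=1,2,3.
\end{equation}
\end{Proposition}

\begin{proof}
Every $x\in(\C^*)^3$ can be written as
\begin{equation}\label{eq:u}
x_i=\frac1{u_ju_k},\qquad\text{and then}\qquad u_i^2=\frac{x_i}{x_jx_k}.
\end{equation}
Indeed, choose $p$ with $p^2x_1x_2x_3=1$ and put $u_i=px_i$. With $p=u_1u_2u_3$, the function $-p^2F(x)$ is the polynomial
$$G(u)=1-u_1^2-u_2^2-u_3^2-p\,(\lambda_1u_1+\lambda_2u_2+\lambda_3u_3)+sp^2 .$$
If $0<|u_1|=|u_2|=|u_3|<R^{-1/2}$, then $x$ is balanced of radius greater than $R$, so $G(u)\ne0$. Also $G(0)=1$. By Lemma \ref{lem:polydisc}, $G$ has no zero with $\max_i|u_i|^2<1/R$.

The inequalities \eqref{eq:cone} imply that all the $x_i$ are non-zero, and they say exactly that $\max_i|u_i|^2<1/R$. This proves the second assertion. The first follows from $G(v,v,0)=1-2v^2$.
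\end{proof}

\subsection{Upper bound}

We state the next lemma for a general size function, since it will be applied to translation lengths in Section \ref{s:sys}.

\begin{Lemma}\label{lem:descent}
Let $N:\C\to[0,\infty)$ be continuous, with $N(x)/|x|\to1$ as $x\to\infty$. Let $c>0$ be such that $V=\{N>c\}$ is connected. Suppose that no Markoff triple satisfies the three inequalities $N(x_j)N(x_k)>cN(x_i)$. Then:
\begin{enumerate}
\item If $N(x_j)\ge N(x_k)>c$, one of the two roots $x$ of $F$ in the variable $x_i$ satisfies
$$N(x)\le c\,\frac{N(x_j)}{N(x_k)}<N(x_j).$$
\item Every Markoff map $\phi$ satisfies $\inf_{X\in\Omega}N(\phi(X))\le c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take $i=1$. For $y,z\in V$, let $a\ge b$ be the numbers $N(y),N(z)$ in decreasing order. The three inequalities hold for $(x,y,z)$ as soon as
$$ca/b<N(x)<ab/c .$$
So no root of $F(\cdot,y,z)$ has $N(x)$ in this interval. The interval contains $a$. Hence the number of roots with $N(x)<a$, counted with multiplicity, is locally constant on $V\times V$, and therefore constant.

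When $y=z\to\infty$, the sum and the product of the roots are asymptotic to $y^2$ and $2y^2$. One root tends to $2$ and the other is asymptotic to $y^2$, so the constant is $1$. The root with $N(x)<a$ must satisfy $N(x)\le ca/b$.

(2) Suppose that the infimum $m$ is greater than $c$. At any vertex, order the indices so that $N(x_i)\ge N(x_j)\ge N(x_k)$. The root given by (1) cannot be $x_i$, so $N(x_i')\le(c/m)N(x_i)$. We can thus multiply $N(x_1)N(x_2)N(x_3)$ by a factor at most $c/m$ by moving to an adjacent vertex. Repeating this contradicts the lower bound $m^3$ for the product.
\end{proof}

\begin{Proposition}\label{prop:upper}
We have $M(\Um)\le R$, and $\inf_\Omega|\phi|\le R$ for every $\phi\in\mathbf\Phi_{\Um}$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:free}, Lemma \ref{lem:descent} applies with $N(x)=|x|$ and $c=R$. If a Markoff triple has $|x_i|\ge|x_j|\ge|x_k|>R$, part (1) gives $|x_i'|<|x_j|\le|x_i|$, so the triple is not at a sink. The second assertion is part (2).
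\end{proof}

\subsection{Lower bound}

We show that a balanced Markoff triple of maximal radius lies at a sink, and at the minimum of $|\phi|$. This requires a bound on the $\lambda_i$ in terms of $R$. Put
$$L=R(R-2).$$

\begin{Lemma}\label{lem:slice}
Let $|\varepsilon|=1$, and let $x\in\C$ satisfy $|x|\ge R$ and $|x|>2$. Both roots of the quadratic polynomial
$$y\longmapsto F(x,y,\varepsilon y)=(1+\varepsilon^2-\varepsilon x)\,y^2+(\lambda_2+\varepsilon\lambda_3)\,y+x^2+\lambda_1x-s$$
have modulus at most $|x|$.
\end{Lemma}

\begin{proof}
The leading coefficient is non-zero because $|x|>2$. If $|y|\ge|x|>R$, the triple $(x,y,\varepsilon y)$ satisfies \eqref{eq:cone}, so $y$ is not a root. The case $|x|=R$ follows by continuity of the roots.
\end{proof}

\begin{Proposition}\label{prop:lambda}
For $i=1,2,3$,
\begin{equation}\label{eq:lambda}
|R^2-s|^2+R^2|\lambda_i|^2\le R^2L^2 .
\end{equation}
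In particular $|\lambda_i|\le L$, and $R>2$ unless $\Um=(0,0,0,4)$.
\end{Proposition}

\begin{proof}
Take $i=1$ and $r>R$. Apply Lemma \ref{lem:slice} with $\varepsilon=\pm1$ and $x=\varepsilon r$. The polynomial is
\begin{equation}\label{eq:quad}
(2-r)\,y^2+(\lambda_2+\varepsilon\lambda_3)\,y+r^2-s+\varepsilon\lambda_1r .
\end{equation}
The product of its roots has modulus at most $r^2$, so $|r^2-s\pm\lambda_1r|\le r^2(r-2)$. Averaging the squares of these two inequalities and letting $r\to R$ gives \eqref{eq:lambda}. If $R=2$, then $L=0$, and \eqref{eq:lambda} forces $s=4$ and $\lambda_i=0$.
\end{proof}

\begin{Lemma}\label{lem:growth}
Let $x$ be a Markoff triple whose entries have modulus at least $R$, and let $x_j$ be an entry of largest modulus. For $i\ne j$,
$$|x_i'|-|x_j|\ge L-|\lambda_i|\ge0 .$$
\end{Lemma}

\begin{proof}
By \eqref{eq:edge},
$$|x_i'|-|x_j|\ge|x_j||x_k|-|x_i|-|x_j|-|\lambda_i|\ge(R-2)|x_j|-|\lambda_i|\ge L-|\lambda_i|,$$
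and the last term is non-negative by Proposition \ref{prop:lambda}.
\end{proof}

\begin{Proposition}\label{prop:lower}
Suppose that the triple of $\phi\in\mathbf\Phi_{\Um}$ at a vertex $v$ is balanced of radius $R$. Then $v$ is a sink and $\inf_\Omega|\phi|=R$.
\end{Proposition}

\begin{proof}
Follow a path from $v$ without backtracking. We claim that the value introduced at each step has modulus at least that of every entry of the preceding triple. For the first step this is Lemma \ref{lem:growth}, since all the entries at $v$ have the same modulus. At a later step, by induction, the entries have modulus at least $R$ and the last one introduced has the largest modulus. That entry is kept, as the path does not backtrack, so Lemma \ref{lem:growth} applies again.

The first step shows that $v$ is a sink. Every region is met by such a path, so $|\phi|\ge R$ on $\Omega$.
\end{proof}

\subsection{Extremal maps}

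For the converse of Proposition \ref{prop:lower}, we need to know when $|\lambda_i|\le L$ is strict.

\begin{Lemma}\label{lem:strict}
If $R>2$, then $|\lambda_i|=L$ for at most one index $i$.
\end{Lemma}

\begin{proof}
Put $\omega_i=-\lambda_i/L$ and suppose that $|\omega_1|=1$. Then $s=R^2$ by \eqref{eq:lambda}. For $r=R$ and $\varepsilon=\pm1$, the roots $y_1,y_2$ of \eqref{eq:quad} have modulus at most $R$ by Lemma \ref{lem:slice}, and their product is $\varepsilon\omega_1R^2$. So both have modulus $R$, whence $y_1+y_2=\varepsilon\omega_1\,\overline{(y_1+y_2)}$. This means that
$$\omega_2+\varepsilon\omega_3=\varepsilon\omega_1(\overline{\omega}_2+\varepsilon\overline{\omega}_3).$$
Adding the two equations gives $\omega_2=\omega_1\overline\omega_3$. In particular $|\omega_2|=|\omega_3|$.

Suppose now that two of the $\omega_i$ have modulus $1$. Then all three do, and the argument above gives $\omega_i=\omega_j\omega_k$ for each $i$. Multiplying these relations gives $\omega_1\omega_2\omega_3=1$, and then $\omega_i^2=1$. So $\omega\in\TT$ and
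$$P_\omega(X)=X^3-3X^2+3LX+R^2 .$$
Since $P_\omega(-1)=-2(R-1)(R-2)<0<P_\omega(0)$, there is a root in $(-1,0)$. The product of the other two roots has modulus greater than $R^2$, which contradicts the definition of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A balanced Markoff triple of radius $R$ exists, so Propositions \ref{prop:upper} and \ref{prop:lower} give the two equalities and the ``if'' part of the last assertion.

Let $\Um\ne(0,0,0,4)$, so that $R>2$. Suppose that $|\phi|\ge R$ on $\Omega$ and that no vertex carries a balanced triple of radius $R$. Then no vertex carries a balanced triple at all. At any vertex, order the indices so that $|x_i|\ge|x_j|\ge|x_k|$. If $|x_i|=|x_j|$, Lemma \ref{lem:slice} applied with $x=x_k$ gives $|x_j|\le|x_k|$, and the triple is balanced. So $|x_i|>|x_j|$: the entry of largest modulus is unique at every vertex.

Apply Lemma \ref{lem:descent}(1) to $(1+\delta)x_j$ and $(1+\delta)x_k$, and let $\delta\to0^+$. One of $x_i,x_i'$ has modulus at most $|x_j|$, and it must be $x_i'$. After $x_i$ is replaced by $x_i'$, the largest entry is therefore $x_j$. Lemma \ref{lem:growth}, applied to the new triple, gives
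$$|x_i|-|x_j|\ge L-|\lambda_i|\ge 0 .$$

Now replace the largest entry again and again. Two consecutive steps use different colors, so together they lower the largest modulus by at least
$$\min_{i\ne j}\big(2L-|\lambda_i|-|\lambda_j|\big).$$
This constant is positive by Lemma \ref{lem:strict}. Since the process never stops, we have a contradiction.
\end{proof}

\begin{Remark}
It follows that for $\Um\ne(0,0,0,4)$ every Markoff map takes a value of modulus at most $M(\Um)$, even if it has no sink.
\end{Remark}

\section{Explicit values}\label{s:explicit}

In the first two subsections, $x$ is a balanced Markoff triple of radius $R$. As in \cite{Bow,Pal}, we use the variables $z_i=x_i/(x_jx_k)$. They all have modulus $1/R$.

\subsection{Case $\lambda_1=\lambda_2=\lambda_3=0$}\label{ss:zero}

We first recover Palesi's formula. The Grace--Walsh--Szeg\H{o} theorem \cite[Section 3.4]{RS} says that if a polynomial $f(z_1,\dots,z_n)$ is symmetric and of degree at most one in each variable, and the $z_i$ lie in a closed disc, then $f(z_1,\dots,z_n)=f(z,\dots,z)$ for some $z$ in that disc. (See \cite{BMPS} for a related use of this theorem.)

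Here $F(x)=0$ reads $1-z_1-z_2-z_3+sz_1z_2z_3=0$. So $1-3z+sz^3=0$ for some $z$ with $0<|z|\le1/R$. Then $1/z$ is a root of $P_{(1,1,1)}=X^3-3X^2+s$ of modulus at least $R$. Hence $M(0,0,0,s)=R$ is the largest modulus of a root of this cubic.

\subsection{A sharp cubic bound}

Put $\Lambda=|\lambda_1|+|\lambda_2|+|\lambda_3|$. The function
$$\frac{(t-2)^2(t+1)-\Lambda t-|4-s|}{t}=t^2-3t+\frac4t-\frac{|4-s|}t-\Lambda$$
is strictly increasing and unbounded on $[2,\infty)$, and is non-positive at $2$. So $T=T(\Um)$ is well defined, it increases with $\Lambda$ and $|4-s|$, and
\begin{equation}\label{eq:T}
(t-2)^2(t+1)>\Lambda t+|4-s|\qquad\text{for }t>T .
\end{equation}
We write
\begin{equation}\label{eq:K}
-F(x)=K(x)-\sum_i\lambda_ix_i-(4-s),\qquad K(x)=x_1x_2x_3-x_1^2-x_2^2-x_3^2+4 .
\end{equation}

We use the following theorem of Askey and Gasper \cite{AG}, of which an elementary proof is given in \cite{GRZ}: if $H(z)=1-z_1-z_2-z_3+4z_1z_2z_3$, then all the Taylor coefficients of $1/H$ at the origin are non-negative.

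\begin{proof}[Proof of Theorem \ref{thm:cubic}]
If $R=2$, then $\Um=(0,0,0,4)$ and $T=2$, as the theorem predicts. Assume that $R>2$.

Since $H(t,t,t)=(1-2t)^2(1+t)$ and the coefficients are non-negative, the series $1/H=1+z_1+z_2+z_3+\cdots$ converges absolutely for $\max_i|z_i|<1/2$. By the triangle inequality, $|H(z)|\ge H(1/R,1/R,1/R)$, with equality only if $z_1=z_2=z_3=1/R$. As $K(x)=x_1x_2x_3H(z)$, we obtain
\begin{equation}\label{eq:chain}
(R-2)^2(R+1)\le|K(x)|=\Big|\sum_i\lambda_ix_i+4-s\Big|\le\Lambda R+|4-s| .
\end{equation}
So $M(\Um)=R\le T$ by \eqref{eq:T}.

Suppose that $R=T$. Both inequalities in \eqref{eq:chain} are then equalities. The first gives $z_i=1/R$ for all $i$. Since $z_jz_k=x_i^{-2}$ and $z_1z_2z_3=(x_1x_2x_3)^{-1}$, we get $x=R\varepsilon$ with $\varepsilon\in\{\pm1\}^3\cap\TT$. Thus $K(x)>0$, and the second equality gives
\begin{equation}\label{eq:signs}
\varepsilon_i\lambda_i\in[0,\infty)\quad(i=1,2,3),\qquad 4-s\in[0,\infty).
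\end{equation}
Conversely, if \eqref{eq:signs} holds for some $\varepsilon\in\{\pm1\}^3\cap\TT$, then $T\varepsilon$ is a balanced Markoff triple, so $R\ge T$. Such an $\varepsilon$ exists if and only if $\Um$ is real, $\lambda_1\lambda_2\lambda_3\ge0$ and $s\le4$.
\end{proof}

\begin{Remark}
This proof and Theorem \ref{thm:main} also identify the extremal maps. For instance, if all the $\lambda_i$ are positive and $s\le4$, a complex Markoff map is extremal if and only if it has the triple $(T,T,T)$ at some vertex.
\end{Remark}

\begin{Example}
For $\Um=(-50,30,50,0)$, the example in \cite{Pal} shows that $M(\Um)\ge10$. Here $P_{(1,-1,-1)}=X(X^2-3X+130)$ and $T(\Um)=13$, so $\sqrt{130}\le M(\Um)<13$.
\end{Example}

\subsection{General case: no formula by radicals}

We prove Theorem \ref{thm:radicals} by finding a number that is not expressible by radicals in the asymptotic expansion of $M$ along a curve. Let
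$$\kappa=(\ii,\,-1+\ii,\,-2+\ii),\qquad \kappa\cdot\omega=\sum_j\kappa_j\omega_j,\qquad h=\max_{\omega\in\TT}\Re(\kappa\cdot\omega).$$

\begin{Lemma}\label{lem:h}
The number $h$ cannot be expressed by radicals over $\Q$.
\end{Lemma}

\begin{proof}
The mean of $\kappa\cdot\omega$ over $\TT$ is $0$, so $h\ge0$. At a maximum the derivatives along $\TT$ vanish, which means that the three numbers $\kappa_j\omega_j$ have the same imaginary part. Write $\kappa_j\omega_j=c_j+\ii q$ with $c_j,q$ real, and let $e_1=h$, $e_2$, $e_3$ be the elementary symmetric functions of the $c_j$. From $\prod_j(c_j+\ii q)=\kappa_1\kappa_2\kappa_3=3+\ii$ we get
$$e_3=3+q^2h,\qquad q(e_2-q^2)=1.$$
Put $m=1/q$, so that $e_2=q^2+m$. The numbers $c_j^2$ are $1-q^2$, $2-q^2$ and $5-q^2$, so
$$h^2-2e_2=8-3q^2,\qquad e_2^2-2he_3=17-16q^2+3q^4 .$$
Substituting for $e_2$ and $e_3$ gives
\begin{equation}\label{eq:hm}
h^2=8+2m-m^{-2},\qquad 6h=m^2-17-2m^{-1}.
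\end{equation}
Hence $(m^3-17m-2)^2=36(2m^3+8m^2-1)$. This is $(m-1)Q(m)=0$, where
$$Q(X)=X^5+X^4-33X^3-109X^2-108X-40 .$$
The value $m=1$ would give $h=-3$. So $Q(m)=0$.

The values of $Q$ at $-4,-3,-2,6,7$ are $-8$, $32$, $-12$, $-2668$, $1752$. Thus $Q$ has a root in each of $(-4,-3)$, $(-3,-2)$ and $(6,7)$. Its roots $m_1,\dots,m_5$ are not all real, since
$$\sum_{l}\frac1{(m_l+1)^2}=\Big(\frac{Q'(-1)}{Q(-1)}\Big)^2-\frac{Q''(-1)}{Q(-1)}=\frac94-\frac72<0 .$$
So $Q$ has exactly three real roots. None of them is an integer, so none is rational. Modulo $5$,
$$Q\equiv X\,(X^4+X^3+2X^2+X+2).$$
The quartic has no root in $\mathbb F_5$. In a factorization $(X^2+aX+b)(X^2+cX+d)$ we could take $(b,d)=(1,2)$ or $(3,4)$. The coefficients of $X^3$ and $X$ would give $(a,c)=(0,1)$ or $(3,3)$, and the coefficient of $X^2$ would be $3$ or $1$ instead of $2$. So the quartic is irreducible over $\mathbb F_5$, and $Q$ is irreducible over $\Q$.

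An irreducible quintic with exactly three real roots has Galois group $S_5$. Thus $m$ cannot be expressed by radicals. By \eqref{eq:hm} it satisfies a cubic equation over $\Q(h)$, so neither can $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radicals}]
For $t>0$ put $\Um_t=(t^3\kappa_1,t^3\kappa_2,t^3\kappa_3,-t^6)$ and $f(t)=M(\Um_t)=R(\Um_t)$. With $X=t^2Y$, the equation $P_\omega(X)=0$ becomes
$$Y^3=1+t^{-1}(\kappa\cdot\omega)\,Y+t^{-2}(\omega_1^2+\omega_2^2+\omega_3^2)\,Y^2 .$$
For large $t$ it has one root $Y=\zeta+O(t^{-1})$ near each cube root of unity $\zeta$, and this root satisfies
$$|Y|=1+\frac{\Re(\kappa\cdot\zeta\omega)}{3t}+O(t^{-2}),$$
uniformly in $\omega$. As $\zeta\TT=\TT$, it follows that
\begin{equation}\label{eq:asym}
f(t)=t^2+\frac h3\,t+O(1).
\end{equation}

By the definition of $R$ and the Tarski--Seidenberg theorem, the graph of $f$ is a semialgebraic set defined over $\Q$. It has empty interior, so it lies on a plane algebraic curve defined over $\Q$. Since $f$ is continuous, for large $t$ it is a single branch of a curve $\Pi(t,X)=0$, with $\Pi\in\Q[t,X]$ irreducible. It is then given by a Puiseux series in $1/t$, which begins as in \eqref{eq:asym}.

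Let $\mathcal G$ be the Galois group of $\Pi$ over $\Q(t)$. The Puiseux series in $1/t$ whose coefficients are expressible by radicals form a field. This field contains $\Q(t)$ and all roots of unity, and it is closed under taking $n$-th roots, by the binomial series. If $\mathcal G$ were solvable, the field would contain the series of $f$, contrary to Lemma \ref{lem:h}. So $\mathcal G$ is not solvable.

By Hilbert's irreducibility theorem \cite[Chapter 3]{Ser}, there are infinitely many positive integers $n$ for which $\Pi(n,X)$ is irreducible over $\Q$ with Galois group $\mathcal G$. For all large such $n$, its root $M(\Um_n)$ cannot be expressed by radicals.
\end{proof}

\section{Trace systoles}\label{s:sys}

\subsection{Character varieties}

We recall the classical correspondence between characters and Markoff maps; see \cite{Gol,TWZ,MPT} and \cite[Section 4]{Pal}. For $\Sigma=\Sigma_{1,1}$ or $\Sigma_{0,4}$, slopes identify the essential simple closed curves with the elements of $\Omega$. Put $\phi_\rho(\gamma)=\tr\rho(\gamma)$ for the torus, and $\phi_\rho(\gamma)=-\tr\rho(\gamma)$ for the sphere. Then $[\rho]\mapsto\phi_\rho$ is a bijection from $\X_\B(\Sigma)$ onto $\mathbf\Phi_{\Um(\B)}$, with $\Um(\B)$ as in the introduction. In particular $\tys(\rho)=\inf_\Omega|\phi_\rho|$.

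\subsection{Four-holed sphere}

\begin{proof}[Proof of Theorem \ref{thm:tys}]
The first assertion is Theorem \ref{thm:main}. If $\B$ is real and $abcd\ge0$, then $s\le4$ and
$$\lambda_1\lambda_2\lambda_3=abcd\,(a^2+b^2+c^2+d^2)+(abc)^2+(abd)^2+(acd)^2+(bcd)^2\ge0,$$
so equality holds in Theorem \ref{thm:cubic}. For general $\B$, let $\B'=(|a|,|b|,|c|,|d|)$. Passing from $\B$ to $\B'$ does not decrease $\Lambda$ or $|4-s|$. Hence
\[\Tys_\B(\Sigma_{0,4})\le T(\Um(\B))\le T(\Um(\B'))=\Tys_{\B'}(\Sigma_{0,4}).\qedhere\]
\end{proof}

When $\Um(\B)\ne(0,0,0,4)$, Theorem \ref{thm:main} also describes the maximizers. They are the characters for which three simple closed curves, pairwise of intersection number two, have traces of modulus $R(\Um(\B))$.

\subsection{Systolic inequalities}

Write $x\in\C$ as $\xi+\xi^{-1}$ with $|\xi|\ge1$, and put $N(x)=|\xi|$. This function is continuous and even, and $N(x)/|x|\to1$ at infinity. For $c\ge1$ the set $\{N>c\}$ is connected, being the image of $\{|\xi|>c\}$. An element of $\SLtwoC$ of trace $\pm x$ has translation length $\ell=2\log N(x)$, so
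\begin{equation}\label{eq:length}
2\cosh(\ell/2)=N(x)+N(x)^{-1}\ge|x| .
\end{equation}

\begin{Proposition}\label{prop:freeN}
Let $c\ge1$ satisfy $c+c^{-1}=T(\Um)$. No Markoff triple satisfies the three inequalities $N(x_j)N(x_k)>cN(x_i)$.
\end{Proposition}

\begin{proof}
For $u\in(\C^*)^3$ put $\xi_i=1/(u_ju_k)$, $x_i=\xi_i+\xi_i^{-1}$ and $p=u_1u_2u_3$. In these variables $K$ has the classical factorization
$$p^2K(x)=(1-u_1^2)(1-u_2^2)(1-u_3^2)(1-p^2),$$
which is checked by expanding. Also $p^2x_i=pu_i+p^2u_ju_k$. By \eqref{eq:K}, the function $G(u)=-p^2F(x)$ is therefore a polynomial in $u$, with $G(0)=1$.

Suppose that $|u_1|=|u_2|=|u_3|=r$ with $0<r<c^{-1/2}$, and put $t=r^2+r^{-2}$. Then $t>T$ and $|x_i|\le t$. By \eqref{eq:T},
$$|K(x)|\ge r^{-6}(1-r^2)^3(1-r^6)=(t-2)^2(t+1)>\Lambda t+|4-s| .$$
So $G(u)\ne0$. By Lemma \ref{lem:polydisc}, $G$ has no zero with $\max_i|u_i|^2<1/c$.

Now let $x$ be any triple satisfying the three inequalities. Write $x_i=\xi_i+\xi_i^{-1}$ with $|\xi_i|=N(x_i)$, and write $\xi_i=1/(u_ju_k)$ as in \eqref{eq:u}. Then $|u_i|^2=|\xi_i|/|\xi_j\xi_k|<1/c$, so $F(x)\ne0$.
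\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sys}]
Proposition \ref{prop:freeN} and Lemma \ref{lem:descent}(2) give $\inf_\Omega N\circ\phi_\rho\le c$. By the equality in \eqref{eq:length}, this is the required bound. In a case of equality of Theorem \ref{thm:cubic}, Theorem \ref{thm:main} provides a representation with $\tys(\rho)=T(\Um(\B))$. The inequality in \eqref{eq:length} shows that it attains the bound.
\end{proof}

\end{document}
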